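# Optical sensing of a trapped ion's wave packet at the resolution limit set by heating

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherent ground state depletion with a hollow beam has sensed the wave packet of a trapped ion with a resolution near 30 nm, and spurious excitation was estimated to stop it at 9 nm. We derive the limit that remains when arbitrary internal-state control, ancillas and feedback are allowed. For a Rabi frequency gradient $\kappa$ and a motional diffusion constant $D$, the best contrast at wave number $K$ lies between $e^{-S}$ and $e^{-S}+e^{-3S}$, where $S=\pi DK^3/6\kappa$, up to small explicit corrections. The hollow beam attains the lower value when it is phase modulated and combined with ideal decoupling pulses. For the beam already demonstrated and a heating rate of 10 quanta/s, this gives a resolution of 0.6 nm. We also prove that detecting such a fringe takes at least about $e^{1.76S}$ shots, and we construct a heralded sequence that needs only $e^{1.973S}$, exponentially fewer than the $e^{2S}$ of characteristic-function readout.

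---

Stimulated emission depletion and ground state depletion (GSD) microscopy overcome diffraction by saturating a transition everywhere except near a zero of the light field [1,2]. If the transition is driven coherently, the dark region also shrinks with the pulse length, and composite pulses can shape it further [3]. Drechsler *et al.* applied coherent GSD to one $^{40}$Ca$^+$ ion and measured a wave packet size of 39(9) nm [4]. Qian *et al.* obtained super-resolved images of an ion on nanosecond time scales [5]. In Ref. [4] the Rabi frequency grows as $\kappa r$ near the beam axis, so a resting ion is excited with probability $\sin^2(\kappa\tau r/2)$. The effective point spread function (ePSF) has width $1/\kappa\tau$. Four sources of spurious excitation were analyzed there, the strongest of which limits this width to 9 nm.

The motion of an ion can also be read out through its characteristic function, using a state-dependent force [6,7] or pulses synchronized with the oscillation [8]. Transverse beam gradients can supply the force [9], and quantum signal processing turns it into sharp position filters [10]. Under heating, the contrast of a constant-force sequence decays with the cube of its length (see, e.g., Ref. [11]), as does the magnetic resonance signal of diffusing spins [12]. These results concern particular sequences. Recent sample-complexity bounds treat a different task, learning a displacement channel with a prepared probe [13]. We know of no result that fixes how finely the best possible protocol can resolve the wave packet of a heated ion. In this work we obtain that limit, including its constant. The work is theoretical, and all proofs are in the Supplementary Information (SI).

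We set $\hbar=1$ and describe the probed mode by

$$H=\frac{p^2}{2m}+\frac{m\omega^2x^2}{2}-F(t)\,x+V_0(t)+x\,V_1(t),\qquad \|V_1(t)\|\le\frac{\kappa}{2}. \tag{1}$$

The force $F$ is Gaussian white noise with $\langle F(t)F(t')\rangle=2\Lambda\,\delta(t-t')$. For a heating rate $\dot n$ we have $\Lambda=m\omega\dot n$. Each quadrature then diffuses with constant $D=\dot n x_0^2$, where $x_0^2=1/2m\omega$.

The Hermitian operators $V_0$ and $V_1$ act on everything else: internal levels, other modes and ancillas. These start uncorrelated with the probed mode and are measured at the end, with finitely many outcomes. We call any such experiment a *protocol*. Its duration and $V_0$ are unrestricted. Intermediate measurements of the internal state and feedback are included by storing the records in ancillas. Position information carried by fluorescence photons is not used. We make no rotating-wave approximation for the motion.

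To define the ePSF, we displace any reference state by $d$ from the trap center and record a real signal $h(d)$, the mean of a readout with values in $[-1,1]$. Its contrast at wave number $K$, in a normalized Gaussian window $w$ with zero mean and standard deviation $L$, is

$$C(K)=2\left|\int w(d)\,h(d)\,e^{iKd}\,\mathrm{d}d\right|. \tag{2}$$

We first show what the hollow beam can do. We send it along a trap axis perpendicular to $x$ and multiply its field by $f(t)$, with $|f|\le1$. Fast $\pi$ pulses from a wide copropagating beam leave only the coupling $\kappa f(t)\,x\,\sigma_x/2$ (SI, Sec. I).

An unmodulated pulse, $f=1$, then probes wave numbers no larger than $2\kappa/\omega$, however long it lasts, because the ion oscillates through the zero of the field. The gain $1/\kappa\tau$ for a resting ion therefore cannot be extrapolated to long pulses in this geometry. (We do not reanalyze the data of Ref. [4], which were taken with an oblique beam.) Following Refs. [6,8], we restore the gain by choosing $f=\operatorname{sgn}\cos\omega t$ for $n$ half periods. With

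$$K=\frac{2\kappa n}{\omega},\qquad \Theta=\omega\tau=n\pi,\qquad S=\frac{\pi DK^3}{6\kappa}, \tag{3}$$

the excitation probability for every motional state is exactly

$$P_e=\tfrac12\left[1-e^{-S'}\langle\cos(Kx+\varphi)\rangle\right],\qquad S'=S\left[1-\frac{9/\pi-11/4}{n^2}\right]<S. \tag{4}$$

A final spin rotation sets $\varphi$. Neither a beam offset nor the resonant spurious coupling responsible for the 9 nm limit appears in Eq. (4).

Scanning $n$ gives the Fourier series of the position density, and hence its image. For a centered Gaussian packet of size $\sigma$, a single setting suffices, since $\langle\cos Kx\rangle=e^{-K^2\sigma^2/2}$. For a point-like reference, meaning the limit of position-squeezed states, Eq. (4) gives $C\ge e^{-S}$. As in Ref. [4], we call $1/K$ the resolution.

Our main result is that nothing does appreciably better. For the wave numbers in Eq. (3), define

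$$S_*=S\,\frac{(1-2/\Theta)^2}{1+\beta},\qquad \beta=\frac{9S}{2K^2L^2}. \tag{5}$$

Thus $S_*\to S$ when the pulse spans many trap periods and the window spans many fringes.

**Result 1 (contrast).** *Every protocol and every reference state satisfy*

$$C(K)\le e^{-S_*}+e^{-3S_*}. \tag{6}$$

The exponent and the leading prefactor both match Eq. (4). At contrast $1/e$, the modulated pulse has resolution

$$\frac1K=\left(\frac{\pi D}{6\kappa}\right)^{1/3}. \tag{7}$$

In the limit $S_*\to S$, no protocol improves on this by more than 4%. Since $\kappa$ scales as the square root of the laser power $P_0$, the ultimate resolution scales as $P_0^{-1/6}$.

The proof compares two trajectories that differ by an initial displacement which a fluctuation of the noise gradually removes. Slow removal lets the laser see the difference, while fast removal requires an unlikely fluctuation. Trading a signal against noise is familiar from Fisher-information bounds [14], and bandwidth arguments underlie the sharp Heisenberg limit [15]. Here we continue the trade to imaginary displacements, which yields an exponential bound.

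A small contrast can be compensated by repetition, and a protocol might concentrate its information in rare outcomes. We therefore also count shots. In each shot, let $d$ be drawn afresh from one of the two densities $w(d)(1\pm\sin Kd)$. The task is to decide which one, with error probability at most $1/4$.

**Result 2 (necessary shots).** *Any sequence of protocols, chosen adaptively from earlier outcomes and with no quantum memory between shots, needs*

$$N\ge\frac{\sqrt{S_*}}{20}\,e^{\alpha S_*},\qquad \alpha=\frac{4\pi}{\pi+4}\approx1.76. \tag{8}$$

For a point-like reference and $KL\ge1$, the signal (4) needs of order $e^{2S'}$ shots. At a given large $N$, with $S_*\to S$, its resolution is therefore within a factor $(2/\alpha)^{1/3}\approx1.044$ of the best possible. The exponent 2 is nevertheless not optimal.

**Result 3 (sufficient shots).** *For a point-like reference, $KL\ge1$, and large $S$ and $\Theta$ with $n$ a multiple of 100, a heralded protocol decides with $N=O(e^{1.973S})$ shots.*

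This protocol superposes pulse shapes with alternating binomial amplitudes, an idea related to Ref. [16]. The saving appears only at impractically large $N$, but it shows that characteristic-function readout can be beaten in the exponent. The exact optimal exponent, between 1.76 and 1.973, remains open.

Table I evaluates Eq. (7). We take $\kappa=(30\,\mathrm{nm}\times19\,\mu\mathrm{s})^{-1}$ from the resolution and pulse length quoted in Ref. [4], and their radial frequency $\omega=2\pi\times1.5$ MHz, for which $x_0=9.2$ nm. The heating rates are our assumptions.

| $\dot n$ (1/s) | Resolution $1/K$ | Pulse length $\tau$ | Excursion $Kx_0^2$ | Highest Fock state |
|---|---|---|---|---|
| 1 | 0.29 nm | 3.1 ms | 290 nm | about 240 |
| 10 | 0.63 nm | 1.4 ms | 130 nm | about 50 |
| 100 | 1.4 nm | 0.66 ms | 62 nm | about 10 |

*Table I. Performance at $S=1$. The laser-induced excursion stays far below the 4.2 µm waist. The last column is the largest $\nu$ with $4\nu+2\le K^2x_0^2$, so that all zeros of the characteristic function of $|\nu\rangle$ lie below $K$.*

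These values assume ideal decoupling pulses, a stable trap frequency and heating as the only noise. We have not quantified the errors from a finite pulse rate. The upper limit is more general: its exponent survives for any beam shape with the same maximal gradient, up to a small explicit correction. Parametric amplification [17] changes the exponent, and Sec. V of the SI gives the optimal one for any prescribed trap modulation.

We have shown that the dark-center limits of coherent GSD can in principle be removed, and that heating then sets a sharp limit for all protocols. For existing beams this limit is about one nanometer, fine enough to image Fock states well beyond $\nu=1$ and $2$.

---

# Supplementary Information

## I. Signal of the modulated hollow beam

Near its axis $z$, the beam couples the levels $|g\rangle$ and $|e\rangle$ through

$$V=\frac{\kappa f(t)}{2}\left[(x+iy+r_0)\,e^{ikz}\sigma_++\mathrm{h.c.}\right]+\frac{\delta}{2}\sigma_z .$$

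Here $\delta$ is a detuning. The complex constant $r_0$ contains the beam offset and any resonant coupling at the center, such as that from a misaligned magnetic field. This $V$ has the form required in Eq. (1).

The unitary $e^{ikz|e\rangle\langle e|}$ removes the factor $e^{ikz}$. Apart from spin-independent terms, it leaves

$$\frac{\kappa f}{2}\left[(x+\operatorname{Re}r_0)\sigma_x-(y+\operatorname{Im}r_0)\sigma_y\right]+\left(\frac{kp_z}{2m}+\delta'\right)\sigma_z ,$$

with $\delta'$ constant. In this frame, pulses from the wide beam are rotations about $\sigma_x$. Equally spaced instantaneous $\pi$ pulses multiply the $\sigma_y$ and $\sigma_z$ terms by an alternating sign [18]. This sign tends weakly to zero as the spacing vanishes.

Fix a noise realization and pass to the interaction picture of the oscillators. All couplings are at most linear in the ladder operators. On a Fock state, the $l$th Dyson term is therefore bounded by $\mathrm{const}^{\,l}/\sqrt{l!}$, uniformly in the spacing. Every contribution containing the alternating sign vanishes in the limit, so the propagator converges strongly to that of the $\sigma_x$ term alone.

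Couplings to other Zeeman levels, which cause the other three limits of Ref. [4], vanish in the same way if the pulses act only on $|g\rangle$ and $|e\rangle$. They change sign after every $2\pi$ rotation. Finally, $\operatorname{Re}r_0$ drops out whenever $\int f\,\mathrm{d}t=0$, which holds for our square wave.

Let $x_I(t)$ be the position operator evolved by the trap and the noise. Its commutators at different times are numbers, so the Magnus series stops at second order. The propagators for $\sigma_x=\pm1$ are

$$U_\pm=e^{i\vartheta}\exp\left(\mp\frac{i\kappa}{2}\int_0^\tau f\,x_I\,\mathrm{d}t\right),$$

where $\vartheta$ depends neither on the sign nor on the noise. Let $\ell$ solve $m(\ddot\ell+\omega^2\ell)=\kappa f$ with $\ell(\tau)=\dot\ell(\tau)=0$. Two integrations by parts give

$$\kappa\int f x_I\,\mathrm{d}t=K_f\,x+\ell(0)\,p+\int\ell F\,\mathrm{d}t,\qquad K_f=-m\dot\ell(0). \tag{S1}$$

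Starting in $|g\rangle$ and averaging over the noise, we obtain

$$1-2P_e=e^{-\Gamma_f}\operatorname{Re}\left\langle e^{i[K_fx+\ell(0)p+\varphi]}\right\rangle,\qquad \Gamma_f=\Lambda\int\ell^2\,\mathrm{d}t. \tag{S2}$$

For $f=1$, the vector $(K_f,\,m\omega\ell(0))$ has length $(2\kappa/\omega)|\sin(\omega\tau/2)|$, which gives the bound quoted in the main text.

For the square wave, put $s=\Theta-\omega t$ and $\ell=(-1)^n\kappa\lambda(s)/m\omega^2$. Then $\lambda''+\lambda=\operatorname{sgn}\cos s$ with $\lambda(0)=\lambda'(0)=0$. The solution is

$$\lambda(j\pi+r)=(-1)^j\,(2j\sin r+1-\cos r),\qquad |r|\le\pi/2 .$$

Hence $\ell(0)=0$ and $K_f=2\kappa n/\omega$. Integrating cell by cell,

$$\int_0^{n\pi}\lambda^2\,\mathrm{d}s=\frac{2\pi n^3}{3}-\left(6-\frac{11\pi}{6}\right)n .$$

With $\Lambda=2m^2\omega^2D$, this gives $\Gamma_f=S'$ and proves Eq. (4). The signal $h=e^{-S'}\cos Kd$ has contrast $C=e^{-S'}(1+e^{-2K^2L^2})\ge e^{-S}$.

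## II. Reduction of any protocol to one Gaussian variable

Let $X(t)$ be the classical path with $m(\ddot X+\omega^2X)=F$, $X(0)=d$ and $\dot X(0)=0$. Displacing phase space by $(X,m\dot X)$ removes both the noise force and the initial displacement. Its only other effects are a scalar term and the replacement of $xV_1$ by $(x+X)V_1$. The final measurement is unchanged. The probability of outcome $j$ is therefore a functional $R_j[X]\ge0$, with $\sum_jR_j=1$.

Take a real test path $u$ with $u(0)=u_0$ and $\dot u(0)=0$, and define

$$B=m(\ddot u+\omega^2u),\qquad A=\kappa\int|u|\,\mathrm{d}t,\qquad Q=\frac{1}{4\Lambda}\int B^2\,\mathrm{d}t .$$

Replacing $X$ by $X+\zeta u$ adds the bounded term $\zeta uV_1$ to the Hamiltonian. The propagator $U(\zeta)$ is thus entire in $\zeta$. Grönwall's inequality, applied to the anti-Hermitian part, gives $\|U(\zeta)\|\le e^{A|\operatorname{Im}\zeta|/2}$. For a readout operator $W$ with $\|W\|\le1$, it follows that

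$$\left|\operatorname{Tr}\left[\rho\,U(\bar\zeta)^\dagger\,W\,U(\zeta)\right]\right|\le e^{A|\operatorname{Im}\zeta|}. \tag{S3}$$

The trace is entire in $\zeta$, and for real $\zeta$ it is the mean readout.

Now draw $d$ from $w$. The pair $(d,F)$ is a centered Gaussian with Cameron–Martin norm squared $d^2/L^2+\int F^2\mathrm{d}t/2\Lambda$. In this norm, $(u_0,B)$ has squared length $2Q'$, where $Q'=Q+u_0^2/2L^2$. Splitting off the component along this vector gives

$$d=d_\perp+\frac{\zeta u_0}{\sqrt{2Q'}},\qquad X=X_\perp+\frac{\zeta u}{\sqrt{2Q'}}, \tag{S4}$$

where $\zeta$ is standard normal and independent of $(d_\perp,X_\perp)$.

We choose $u_0=3S/K$ and, with $s=\Theta-\omega t$,

$$u=(-1)^n\frac{u_0}{\Theta^2}\left(s^2\cos s-2s\sin s\right)\quad\text{for }0\le s\le\Theta .$$

At later times $u=0$. A shorter protocol is extended by free evolution.

The bracket has derivative $-(s^2+2)\sin s$. Hence $\dot u$ vanishes at both ends, $u$ is continuously differentiable, and $|u|\le u_0$. Also $|B|=m\omega^2u_0\Theta^{-2}\,|4s\sin s+2\cos s|$. For $\Theta=n\pi$, elementary integration gives

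$$\int_0^\Theta(4s\sin s+2\cos s)^2\,\mathrm{d}s=\frac83\Theta^3-6\Theta,$$

$$\int_0^\Theta\left(s^2|\cos s|+2s|\sin s|\right)\mathrm{d}s=\frac2\pi\left[\frac{\Theta^3}{3}+\Theta^2+\left(\pi-2-\frac{\pi^2}{12}\right)\Theta\right].$$

Using Eq. (3) and $\pi-2-\pi^2/12<1/3$, we find

$$Ku_0=3S,\qquad A\le\bar A\equiv S(1+4/\Theta),\qquad Q'\le S(1+\beta). \tag{S5}$$

Set $a=\bar A/\sqrt{2Q'}$ and $\Delta=(Ku_0-\bar A)/\sqrt{2Q'}>0$. Equation (S5) implies

$$\Delta^2/2\ge S_*,\qquad a\Delta\ge S_*. \tag{S6}$$

At fixed $(d_\perp,X_\perp)$, we now have $e^{iKd}=e^{iKd_\perp}e^{i(a+\Delta)\zeta}$. The conditional signal $R(\zeta)$ and the probabilities $R_j(\zeta)$ are entire, real on the real axis, and bounded by $e^{a|\operatorname{Im}\zeta|}$. We write $\phi$ for the standard normal density.

## III. Limits on the contrast and on the number of shots

**Proof of Result 1.** We use the Duffin–Schaeffer inequality [19]: if an entire function of exponential type at most $a$ is real and bounded by 1 on the real axis, its modulus at $\xi+i\eta$ is at most $\cosh a\eta$.

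Shift the contour to $\operatorname{Im}\zeta=\Delta$, where $|\phi(\xi+i\Delta)|=\phi(\xi)e^{\Delta^2/2}$. This gives

$$\left|\int\phi\,e^{i(a+\Delta)\zeta}R\,\mathrm{d}\zeta\right|\le e^{\Delta^2/2-(a+\Delta)\Delta}\cosh a\Delta=\tfrac12e^{-\Delta^2/2}\left(1+e^{-2a\Delta}\right).$$

Averaging over $(d_\perp,X_\perp)$ and using Eq. (S6) proves Eq. (6). ∎

**Proof of Result 2.** The functions $G_j=e^{ia\zeta}R_j$ are bounded and analytic in the upper half plane. On the real axis, $\sum_j|G_j|=1$. Define

$$I_j=\int\phi\,e^{i\Delta\zeta}G_j\,\mathrm{d}\zeta,\qquad M_j=\int\phi\,|G_j|\,\mathrm{d}\zeta,$$

and omit outcomes with $M_j=0$.

By subharmonicity, $\ln|G_j(\xi+i\eta)|$ is at most the average of $\ln|G_j|$ over the real axis with the Poisson density $\eta/\pi[(\zeta-\xi)^2+\eta^2]$. The interval $|\zeta-\xi|\le\eta$ carries exactly half of this weight. With normalized averages over the interval and its complement,

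$$2\ln|G_j(\xi+i\eta)|\le\langle\ln|G_j|\rangle_{\rm in}+\langle\ln|G_j|\rangle_{\rm out}.$$

The inner density is at most $2/\pi\eta$, and $\langle\zeta^2\rangle_{\rm in}=\xi^2+(4/\pi-1)\eta^2$. In the inner term, write

$$\ln|G_j|=\ln(\phi|G_j|)+\zeta^2/2+\ln\sqrt{2\pi}.$$

Jensen's inequality for both averages then yields

$$|G_j(\xi+i\eta)|^2\le\frac{2\sqrt{2/\pi}}{\eta}\,M_j\,e^{\xi^2/2+(2/\pi-1/2)\eta^2}\,n_j(\xi),$$

where $n_j=\langle|G_j|\rangle_{\rm out}$ obeys $\sum_jn_j=1$.

Shifting the contour gives $|I_j|\le e^{\eta^2/2-\Delta\eta}\int\phi(\xi)\,|G_j(\xi+i\eta)|\,\mathrm{d}\xi$. We insert the preceding bound and apply the Cauchy–Schwarz inequality with weight $\phi\,e^{\xi^2/4}$, whose integral is $\sqrt2$. Summing over $j$,

$$\sum_j\frac{|I_j|^2}{M_j}\le\frac{4\sqrt{2/\pi}}{\eta}\exp\left[\left(\frac12+\frac2\pi\right)\eta^2-2\Delta\eta\right].$$

Since $1/2+2/\pi=2/\alpha$, the choice $\eta=\alpha\Delta/2$ makes the exponent $-\alpha\Delta^2/2$. By Eq. (S6), the sum is at most

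$$\epsilon\equiv2.6\,S_*^{-1/2}\,e^{-\alpha S_*}.$$

Under the two hypotheses the outcome probabilities are $p_j\pm\delta_j$. Here $p_j=\mathbb E_\perp M_j$ and $\delta_j=\operatorname{Im}\mathbb E_\perp[e^{iKd_\perp}I_j]$, with $\mathbb E_\perp$ the average over $(d_\perp,X_\perp)$. The Cauchy–Schwarz inequality gives $\sum_j\delta_j^2/p_j\le\epsilon$. The overlap of the two distributions therefore satisfies

$$\sum_j\sqrt{p_j^2-\delta_j^2}\ge1-\epsilon .$$

If $\epsilon\ge1$, Eq. (8) is trivial. Otherwise, the overlap bound holds for each shot conditional on all earlier outcomes, so the overlap after $N$ shots is at least $(1-\epsilon)^N\ge1-N\epsilon$. An error of at most $1/4$ requires a total variation distance of at least $1/2$, and hence an overlap of at most $\sqrt3/2$. Thus $N\ge0.133/\epsilon$, which implies Eq. (8). ∎

## IV. Heralded sequence with a smaller exponent

Put $\bar\kappa=2\kappa/\pi$ and $r=\lfloor S/40\rfloor$. Let $q_0(t)=\bar\kappa\max(\tau-t,0)$. Let $q_1(t)$ rise from zero with slope $\bar\kappa$ until $\tau/100$, stay constant until $\tau$, and then fall to zero with slope $-\bar\kappa/2$. All corners lie at multiples of $\pi/\omega$.

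A register with states $j=0,\dots,r$ selects the pulse

$$f_j=-\frac{1}{\bar\kappa}\left(\dot q_0+\frac{2j}{r}\dot q_1\right)\operatorname{sgn}\cos\omega t .$$

Since $|f_j|\le1$, the coupling $V_1=\frac\kappa2\sum_jf_j\,|j\rangle\langle j|\,\sigma_x$ is allowed by Eq. (1).

For each $j$, Eq. (S1) equals $Kx+\Phi+2j\theta$. Here $\Phi$ and $\theta$ are the jointly Gaussian noise phases belonging to $q_0$ and $q_1/r$, and $\operatorname{Var}\Phi=2S'$.

A path $q$ has $\ell=-(q/m\omega)\sin\omega t+O(\kappa/m\omega^2)$. The covariance of two such noise phases is therefore $2D\int qq'\,\mathrm{d}t$, up to a relative error $O(1/\Theta)$. Write $c=\operatorname{Cov}(\Phi,\theta)$ and $v=\operatorname{Var}\theta$. As $S,\Theta\to\infty$,

$$c\to40\,(1-0.99^3)=1.188\ldots,\qquad rv\to40\times6\times10^{-4}=0.024 .$$

For large $S$ and $\Theta$, we thus have $e^{-c}\le0.305$ and $rv\le0.0241$.

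We prepare the register with amplitudes $\sqrt{b_j}$, where $b_j=2^{-r}\binom rj$. After the pulse, we herald on the state with amplitudes $(-1)^je^{i\vartheta_j}\sqrt{b_j}$, which cancels the known phases $\vartheta_j$. The heralded operators for $\sigma_x=\pm1$ are

$$e^{\mp i(Kx+\Phi)/2}\left(\frac{1-e^{\mp i\theta}}{2}\right)^{r}.$$

We record the spin result $\pm1$ if the herald fires, and $0$ otherwise. The second moment of this record is the herald probability,

$$p_h=\mathbb E\sin^{2r}\frac\theta2\le\left(\frac v4\right)^r(2r-1)!!\le\sqrt2\left(\frac{rv}{2e}\right)^r\le\sqrt2\,(0.00444)^r .$$

Completing the square in the Gaussian average, its mean is $e^{-S'}J\,\langle\cos(Kx+\varphi)\rangle$, where

$$J=2^{-2r}\,Y_{2r}(e^{-c}),\qquad Y_l(b)=\mathbb E\,(1-be^{i\theta})^l .$$

The real polynomials $Y_l$ satisfy

$$Y_{l+1}(b)=Y_l(b)-be^{-v/2}\,Y_l(be^{-v}),\qquad b\,Y_l'=l\,(Y_l-Y_{l-1}).$$

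We claim that $Y_l\ge(1-1.03\,b)\,Y_{l-1}>0$ for $1\le l\le2r$ and $0\le b\le0.305$. This is clear for $l=1$. If it holds for $l$, the second identity gives $-b\,(\ln Y_l)'\le0.46\,l$. Since $lv\le0.05$, it follows that

$$Y_l(be^{-v})\le e^{0.46\,lv}\,Y_l(b)\le1.03\,Y_l(b).$$

The first identity then proves the claim for $l+1$.

Consequently $J^2\ge(0.3425)^{4r}\ge(0.01376)^r$, and so $p_h/J^2\le\sqrt2\cdot3^{-r}$. With $\varphi=-\pi/2$, the two hypotheses give means $\pm e^{-S'}J\,(1-e^{-2K^2L^2})/2$. By Chebyshev's inequality, the sign of the sample mean decides correctly with probability at least $3/4$ after

$$N=O\!\left(e^{2S}\,3^{-r}\right)=O\!\left(e^{1.973S}\right)$$

shots, counting those in which the herald fails. This proves Result 3. ∎

## V. Other beam shapes and modulated traps

**Arbitrary beams.** Replace $xV_1$ by a Hermitian coupling $V(x,t)$ whose gradient has norm at most $\kappa/2$ and contains only wave numbers up to $k$. Any propagating field of wavelength $2\pi/k$ has this bandwidth.

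Apply the Duffin–Schaeffer inequality to each expectation value of $\partial_xV$ and integrate along the imaginary direction. The anti-Hermitian part of $V(x+i\eta)$ then has norm at most $(\kappa/2k)\sinh k|\eta|$.

Since $|u|\le u_0$, Eq. (S3) holds for $|\operatorname{Im}\zeta|\le1$ with $A$ replaced by $A\sinh\gamma/\gamma$, where $\gamma=ku_0=3Sk/K$. Shifting the contour in Eq. (S4) by $i\sqrt{2Q'}$ gives

$$C\le2\exp\left(-Ku_0+Q'+A\,\frac{\sinh\gamma}{\gamma}\right). \tag{S7}$$

By Eq. (S5), the exponent is at most $-S\,[\,2-\beta-(1+4/\Theta)\sinh\gamma/\gamma\,]$. For all rows of Table I, $\sinh\gamma/\gamma<1.001$ at 729 nm.

**Modulated traps.** Return to the linear coupling, with a prescribed bounded $\omega(t)^2$, a fixed $\Lambda$ and a fixed duration. Equations (S1)–(S4) remain valid, and Eq. (S7) holds for every test path with $\sinh\gamma/\gamma$ replaced by 1. Define

$$\mathcal S(K)=\min\{\Gamma_f:\ |f|\le1,\ K_f=K\},$$

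with $\mathcal S=\infty$ if no such pulse exists. Integrating by parts as in Eq. (S1),

$$Ku_0-\kappa\int fu\,\mathrm{d}t-Q=(K-K_f)\,u_0-\int\left(\ell B+\frac{B^2}{4\Lambda}\right)\mathrm{d}t .$$

The minimum of the left side over $f$ is $Ku_0-A-Q$. The supremum of the right side over $(u_0,B)\in\mathbb R\times L^2$ is $\Gamma_f$ if $K_f=K$, and infinite otherwise.

The expression is concave and continuous in $(u_0,B)$. It is affine and weak-* continuous in $f$, which ranges over the weak-* compact unit ball of $L^\infty$. The minimax theorem [20] therefore allows us to exchange the minimum and the supremum:

$$\sup_u\,(Ku_0-A-Q)=\mathcal S .$$

As $L\to\infty$, every protocol thus has $C\le2e^{-\mathcal S}$. By Eq. (S2), the minimizing pulse reaches $e^{-\mathcal S}$ on a reference that is narrow in the measured quadrature. For any prescribed trap modulation, the optimal contrast over all quantum protocols is therefore fixed, within a factor of two, by a classical convex control problem. ∎
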